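\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Erd\H{o}s's diameter problem: the trivial bound is tight in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How small can the diameter of $n$ points in Euclidean space be, if any two of their $\binom n2$ distances differ by at least $1$? Counting the distances gives the lower bound $\binom n2$. Erd\H{o}s conjectured that the truth is about twice as large, and Ho recently achieved diameter $0.886n^2$ in a dimension that grows with $n$. We solve the problem in unrestricted dimension: the answer is $\binom n2+O(1)$. In fact, the distances can be taken to be consecutive integers, starting from an absolute constant.

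We obtain these distances by perturbing an ultrametric. The cost of the perturbation is dominated by a small number of short distances, which we move onto isolated pairs of points.

Combining the same estimate with Sidon sets on orthogonal circles, we also show that diameter $(1/2+O(1/d))n^2$ can be achieved in $\RR^d$. So the trivial bound gives the correct constant as $d\to\infty$, and Erd\H{o}s's conjecture is false in every sufficiently large fixed dimension.
\end{abstract}

\maketitle

\section{Introduction}

A finite set of points in Euclidean space has \emph{separated distances} if the distances determined by any two different pairs of its points differ by at least $1$. For $n\ge3$, let $\Delta_d(n)$ be the least diameter of an $n$-point set in $\RR^d$ with separated distances, and let $\Delta(n)=\min_d\Delta_d(n)$. For any three points $x,y,z$ of such a set we have $\|x-y\|\ge\big|\|x-z\|-\|y-z\|\big|\ge1$. Thus the shortest distance is at least $1$, which gives the trivial bound
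\[
\Delta_d(n)\ge\Delta(n)\ge\binom n2 .
\]

On the line, this is a real-valued version of the problem of finding dense Sidon sets, and the trivial bound is off by a factor of two. Indeed, $\Delta_1(n)=(1+o(1))n^2$, where the upper bound comes from Singer's difference sets~\cite{singer} and the lower bound is due to Erd\H{o}s. Erd\H{o}s~\cite[Problem~20]{erdos97} conjectured that the lower bound $(1+o(1))n^2$ holds independently of the dimension; this is Problem~670 in Bloom's collection~\cite{bloom}. A related planar question, in which distances are allowed to repeat, was studied by Brass~\cite{brass}.

The conjecture can be read as a statement about $\Delta(n)$, or about $\Delta_d(n)$ for each fixed $d$. Ho~\cite{ho} recently disproved the first version, by placing a Singer difference set on a weighted product of regular polygons. His construction and the trivial bound give
\[
\frac12\le\liminf_{n\to\infty}\frac{\Delta(n)}{n^2}\le\frac{\pi+\sqrt{\pi^2-4}}{2\pi}=0.8855\ldots
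\]
(the main theorem of \cite{ho} has the constant $1-1/\pi^2$, and the better constant appears in a closing remark). We close this gap, and determine $\Delta(n)$ up to an additive constant.

\begin{theorem}\label{thm:main}
There is an absolute constant $a_0$ such that for all integers $a\ge a_0$ and $n\ge2$, there are $n$ points in $\RR^{n-1}$ whose $\binom n2$ distances are exactly
\[
a,\quad a+1,\quad\ldots,\quad a+\tbinom n2-1 .
\]
In particular, $\Delta(n)=\binom n2+O(1)$.
\end{theorem}

\begin{remark}
The additive constant cannot be dropped. A set with separated distances and diameter $\binom n2$ has distances $1,\ldots,\binom n2$. If $\|x-y\|=1$, then every other point $z$ satisfies $\big|\|x-z\|-\|y-z\|\big|=\|x-y\|$, so the whole set lies on a line. This is impossible for large $n$, since $\Delta_1(n)=(1+o(1))n^2$.
\end{remark}

\subsection{Fixed dimension}
The sets in Theorem~\ref{thm:main}, like those of Ho, need a dimension that grows with $n$. Ho argues that the fixed-dimensional version of the conjecture is the one Erd\H{o}s intended, and lists it as open for every $d\ge2$. Our second result shows that a bounded number of dimensions is enough to come arbitrarily close to the trivial bound.

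\begin{theorem}\label{thm:fixed}
There is an absolute constant $C$ such that for all integers $d\ge2$ and $n\ge d^2$,
\[
\Delta_d(n)\le\Big(\frac12+\frac Cd\Big)n^2 .
\]
\end{theorem}

Hence $\Delta_d(n)=(1/2+o(1))n^2$ whenever $d$ and $n$ both tend to infinity, at any rates, and the conjecture fails for every fixed $d>2C$.

\begin{remark}
We have not optimised $a_0$ or $C$, and our results say nothing about low dimensions such as $d=2$. We also do not know whether some fixed $d$ satisfies $\Delta_d(n)=(1/2+o(1))n^2$.
\end{remark}

\subsection{Proof ideas}
We prescribe the distances first and find the points afterwards. By a criterion of Schoenberg~\cite{schoenberg}, the points exist if a certain quadratic form, which we call the \emph{energy}, is nonnegative.

\smallskip
\textbf{Perturbing an ultrametric.} Order the pairs $i<j$ first by $j$ and then by $i$, and give them the lengths $a,a+1,\ldots$ in turn. The pair $\{i,j\}$ receives a length $h_j+i$, where $h_j\approx a+j^2/2$. Without the term $i$ this would be an ultrametric, and ultrametrics are known to embed in Euclidean space~\cite{lemin,timan}. The energy of this particular ultrametric is an explicit sum of squares, against which we measure the effect of the term $i$. The relative error is governed by the product of $\sum_i i^2/h_i^2=O(a^{-1/2})$ with the number of dyadic scales of distances, which is $O(\log n)$. This proves Theorem~\ref{thm:main} for $a\ge C_0\log^2n$.

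\smallskip
\textbf{Isolating the shortest distances.} The series $\sum_i i^2/h_i^2$ converges, so only the shortest distances are expensive. We give the first $K\approx n^{1/10}$ lengths to $K$ disjoint pairs of \emph{twins}, placed far from the remaining points. The two distances from any other point to a pair of twins will usually differ by $1$. This cannot always be so, because the four distances between two pairs of twins must be distinct, and we let the twins with the smaller index see a difference of $2$. If all pairs of twins were about equally far apart, our bound on the cost of these exceptions would be the divergent series $\sum_t t/(a+t)^2$. Collecting the twins into groups of growing size replaces it by $\sum_t t^{4/5}/(a+t)^2=O(a^{-1/5})$.

\smallskip
\textbf{Replacing points by clusters.} For Theorem~\ref{thm:fixed}, we start from $r\approx d/5$ points with distances $m^2(h_j+i)$ and replace each of them by a cluster of $m$ points. As in Lenz's construction for unit distances (see \cite{erdos60}), different clusters are built from circles in orthogonal planes. We move the centres slightly off the axes of these circles, so that the $m^2$ distances between two clusters are almost evenly spaced in an interval of length $m^2$. The distances inside clusters make up only about a $1/r$ fraction of all distances, and we separate them using the Sidon set of Erd\H{o}s and Tur\'an~\cite{erdosturan}.

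\subsection{Organisation of the paper}
Section~\ref{sec:prelim} recalls Schoenberg's criterion and computes the energy of the ultrametric. Section~\ref{sec:approx} contains the perturbation estimate and the approximate form of Theorem~\ref{thm:main}. We finish the proof of that theorem in Section~\ref{sec:exact}. Theorem~\ref{thm:fixed} is proved in Section~\ref{sec:fixed}, which does not depend on Section~\ref{sec:exact}.

\subsection*{Notation}
We write $[k]=\{1,\ldots,k\}$, and $\|\cdot\|$ is the Euclidean norm. Logarithms are natural. The statement $f=O(g)$ means that $|f|$ is at most an absolute constant times $g$.

\section{Preliminaries}\label{sec:prelim}

A \emph{kernel} on a finite set $V$ is a symmetric function $\kappa\colon V\times V\to\RR$ that vanishes on the diagonal. A vector $c\in\RR^V$ is \emph{balanced} if its entries sum to zero, and its \emph{energy} is
\[
E_\kappa(c)=-\sum_{v,w\in V}\kappa(v,w)\,c_vc_w .
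\]
Note that each unordered pair appears twice in this sum, and that $E_\kappa$ is linear in $\kappa$.

\begin{fact}[Schoenberg~\cite{schoenberg}]\label{fact:schoenberg}
There are points $(x_v)_{v\in V}$ in $\RR^{|V|-1}$ with $\|x_v-x_w\|^2=\kappa(v,w)$ for all $v,w$ if and only if $E_\kappa(c)\ge0$ for every balanced $c$. Moreover, if $\kappa(v,w)=\|x_v-x_w\|^2$ for points in any Euclidean space, then $E_\kappa(c)=2\|\sum_vc_vx_v\|^2$ for every balanced $c$.
\end{fact}

\begin{definition}\label{def:staircase}
Let $A\ge1$ and $k\ge2$. A real sequence $h_1,\ldots,h_k$ is an \emph{$A$-staircase} if $h_1\ge A$ and
\[
j/2\le h_{j+1}-h_j\le2j\qquad\text{for }1\le j<k .
\]
Given a staircase and a balanced vector $c\in\RR^k$, we write $S_j=c_1+\cdots+c_j$ (so $S_0=S_k=0$) and
\[
U(c)=\sum_{j=1}^kh_j^2c_j^2+\sum_{j=1}^{k-1}(h_{j+1}^2-h_j^2)S_j^2 .
\]
\end{definition}

Every $A$-staircase satisfies $h_j\ge A+j(j-1)/4$, and therefore
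\begin{equation}\label{eq:growth}
h_j\ge\frac{A+j^2}8,\qquad \frac j{h_j}\le4A^{-1/2},\qquad h_{j+1}^2-h_j^2\ge\frac j2\,(h_j+h_{j+1}) .
\end{equation}

\begin{lemma}\label{lem:ultra}
For every $A$-staircase $h_1,\ldots,h_k$ and every balanced $c\in\RR^k$,
\begin{enumerate}
\item[(a)] $-2\sum_{i<j}h_j^2c_ic_j=U(c)$;
\item[(b)] $\sum_ii|c_i|=O\big(A^{-1/4}\,U(c)^{1/2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $-2c_jS_{j-1}=c_j^2+S_{j-1}^2-S_j^2$, the left-hand side of (a) equals $\sum_jh_j^2(c_j^2+S_{j-1}^2-S_j^2)$. As $S_0=S_k=0$, this is $U(c)$. For (b), the Cauchy--Schwarz inequality and \eqref{eq:growth} give
\[
\Big(\sum_ii|c_i|\Big)^2\le U(c)\sum_i\frac{i^2}{h_i^2}\le U(c)\sum_{i\ge1}\frac{64}{A+i^2}=O\big(A^{-1/2}U(c)\big).\qedhere
\]
\end{proof}

\section{Approximate construction}\label{sec:approx}

The goal of this section is the following weaker form of Theorem~\ref{thm:main}, which already gives $\Delta(n)=\binom n2+O(\log^2n)$.

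\begin{proposition}\label{prop:approx}
There is an absolute constant $C_0$ such that the conclusion of Theorem~\ref{thm:main} holds whenever $a\ge C_0\log^2n$.
\end{proposition}

It follows from the next lemma, which we will use again in both of the remaining sections.

\begin{lemma}\label{lem:perturb}
For every $A$-staircase $h_1,\ldots,h_k$ and every balanced $c\in\RR^k$,
\[
-2\sum_{i<j}(h_j+i)^2c_ic_j=\Big(1+O\big(A^{-1/4}\sqrt{\log k}\,\big)\Big)U(c).
\]
\end{lemma}

\begin{proof}
Write $U=U(c)$. By Lemma~\ref{lem:ultra}(a), the left-hand side equals $U-2\sum_{i<k}ic_i\Lambda_i$, where $\Lambda_i=\sum_{j>i}(2h_j+i)c_j$. Summation by parts gives
\[
\Lambda_i=-(2h_{i+1}+i)S_i-2\sum_{j=i+1}^{k-1}(h_{j+1}-h_j)S_j .
\]
We have $h_{i+1}\le h_i+2i$ and $i\le8h_i$, so the first term is $O(h_i|S_i|)$. By the Cauchy--Schwarz inequality and \eqref{eq:growth},
\[
\Big(\sum_{j<k}(h_{j+1}-h_j)|S_j|\Big)^2\le U\sum_{j<k}\frac{h_{j+1}-h_j}{h_{j+1}+h_j}\le U\sum_{j<k}\frac8j=O(U\log k).
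\]
It follows that
\[
\sum_{i<k}ic_i\Lambda_i=O\Big(\sum_{i<k}h_i|c_i|\cdot i|S_i|\Big)+O\Big(\sqrt{U\log k}\,\sum_ii|c_i|\Big).
\]
The second term is $O(A^{-1/4}\sqrt{\log k}\,U)$ by Lemma~\ref{lem:ultra}(b). For the first term, \eqref{eq:growth} gives
\[
i^2=\frac i{h_i}\cdot ih_i\le4A^{-1/2}(h_{i+1}^2-h_i^2).
\]
Hence $\sum_{i<k}i^2S_i^2\le4A^{-1/2}U$, and the first term is $O(A^{-1/4}U)$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:approx}}]
Let $h_1=a-2$, and let $h_j=a-1+\binom{j-1}2$ for $2\le j\le n$. Then $h_2-h_1=1$ and $h_{j+1}-h_j=j-1$ for $j\ge2$, so this is an $(a-2)$-staircase. The numbers $h_j+i$ with $1\le i<j\le n$ are exactly $a,\ldots,a+\binom n2-1$. If $C_0$ is large enough, then by Lemma~\ref{lem:perturb} the kernel with entries $(h_j+i)^2$ gives every balanced $c$ energy at least $U(c)/2\ge0$. Now apply Fact~\ref{fact:schoenberg}.
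\end{proof}

\section{Exact construction}\label{sec:exact}

In this section we prove Theorem~\ref{thm:main}. It suffices to find absolute constants $a_1\ge5$ and $n_0$ such that the conclusion holds whenever $n\ge n_0$ and $a_1\le a\le n$. Indeed, after increasing $n_0$ we may assume that $n\ge C_0\log^2n$ for all $n\ge n_0$, and then Proposition~\ref{prop:approx} covers all other cases with $a_0=\lceil\max(a_1,C_0\log^2n_0)\rceil$.

So let $n$ be large and let $5\le a\le n$. Below, $o(1)$ denotes a quantity that tends to zero as $n\to\infty$, uniformly in $a$ and in all vectors and indices involved. Set
\[
q=\lfloor n^{1/50}\rfloor,\qquad K=q^5,\qquad N=n-2K,\qquad J=\lfloor N/2\rfloor .
\]

\subsection{Assigning the lengths}
Our vertex set $V$ consists of $v_1,\ldots,v_N$ together with the \emph{twins} $w_t^\sigma$, where $t\in[K]$ and $\sigma\in\{-1,+1\}$. We partition $[K]$ into the \emph{groups}
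\[
I_u=\{t:(u-1)^5<t\le u^5\},\qquad u\in[q].
\]
If $t\in I_u$ then $u\le2t^{1/5}$ and $|I_u|\le5u^4$, so
\begin{equation}\label{eq:groups}
u+|I_u|=O(t^{4/5}).
\end{equation}

\begin{definition}\label{def:lengths}
Hand out the integers $a,a+1,\ldots,a+\binom n2-1$, in increasing order, to the pairs of vertices as follows.
\begin{enumerate}
\item For $t=1,\ldots,K$, the pair $w_t^-w_t^+$ receives $\ell_t=a+t-1$.
\item The pairs $v_iv_j$ with $i<j\le J$ come next, ordered first by $j$ and then by $i$.
\item For each $s<t$ in the same group in turn, the four pairs $w_s^\sigma w_t^\tau$ receive four consecutive integers, in such a way that $w_s^\sigma w_t^\tau$ has length $g_{st}+\sigma/2+\tau$ for some half-integer $g_{st}$.
\item The pairs $v_iv_j$ with $i<j$ and $J<j\le N$ come next, ordered as in step (2).
\item For each $t\in[K]$ in turn, the $2N$ pairs $v_iw_t^\sigma$ receive $2N$ consecutive integers, in such a way that $v_iw_t^\sigma$ has length $f_t+2i+\sigma/2$ for some half-integer $f_t$.
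\item For each $s<t$ in different groups in turn, the four pairs $w_s^\sigma w_t^\tau$ are treated as in step (3).
\end{enumerate}
Let $\kappa$ be the kernel whose entries are the squares of these lengths. Let $B$ and $H$ be the last integers used in steps (2) and (4), respectively.
\end{definition}

For $2\le j\le N$, let $h_j$ be the number such that $v_iv_j$ has length $h_j+i$ for all $i<j$. Put $h_1=h_2-1$ and $h_{N+1}=H$. Then $h_1=a+K-2\ge K$. For $2\le j\le N$ we have $h_{j+1}-h_j=j-1$, except that for $j=J$ we must add the number of integers used in step (3), which is at most $2K^2\le J$. Therefore $h_1,\ldots,h_{N+1}$ is a $K$-staircase. Also,
\begin{equation}\label{eq:HB}
H=(1/2+o(1))n^2,\qquad B=(1/4+o(1))H .
\end{equation}
Let $G_{st}=B$ if $s$ and $t$ lie in the same group, and $G_{st}=H$ otherwise. Steps (3), (5) and (6) together use $O(nK)$ integers, so
\begin{equation}\label{eq:fg}
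f_t=H+O(nK),\qquad g_{st}=G_{st}+O(nK).
\end{equation}

\subsection{Expanding the energy}
Fix a balanced vector $c\in\RR^V$. For $i\in[N]$, $t\in[K]$ and $u\in[q]$, write
\[
c_i=c(v_i),\qquad z_t=c(w_t^+)+c(w_t^-),\qquad b_t=c(w_t^+)-c(w_t^-),\qquad Z_u=\sum_{t\in I_u}z_t ,
\]
and put $c_{N+1}=\sum_tz_t$. Then $(c_1,\ldots,c_{N+1})$ is balanced. Let $U$ be its value in Definition~\ref{def:staircase}, for the staircase $h_1,\ldots,h_{N+1}$.

Summing over the signs, we have
\begin{align*}
\sum_\sigma c(w_t^\sigma)(f_t+2i+\sigma/2)^2&=\big((f_t+2i)^2+\tfrac14\big)z_t+(f_t+2i)b_t,\\
\sum_{\sigma,\tau}c(w_s^\sigma)c(w_t^\tau)(g_{st}+\sigma/2+\tau)^2&=\big(g_{st}^2+\tfrac54\big)z_sz_t+g_{st}(b_sz_t+2z_sb_t)+b_sb_t ,
\end{align*}
and $c(w_t^+)c(w_t^-)=(z_t^2-b_t^2)/4$. Hence
\begin{equation}\label{eq:expand}
E_\kappa(c)=E_0+E_1-2\sum_tb_t\Gamma_t ,
\end{equation}
where
\begin{align*}
E_0&=-2\sum_{i<j\le N}(h_j+i)^2c_ic_j-2\sum_{i\le N}\sum_t\big((f_t+2i)^2+\tfrac14\big)c_iz_t\\
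&\qquad-2\sum_{s<t}\big(g_{st}^2+\tfrac54\big)z_sz_t-\frac12\sum_t\ell_t^2z_t^2,\\
E_1&=\frac12\sum_t\ell_t^2b_t^2-2\sum_{s<t}b_sb_t,\\
\Gamma_t&=\sum_{i\le N}(f_t+2i)c_i+\sum_{s>t}g_{ts}z_s+2\sum_{s<t}g_{st}z_s .
\end{align*}
We will compare these quantities with
\[
W=\big(U-H^2c_{N+1}^2\big)+(H^2-B^2)\sum_uZ_u^2+B^2\sum_tz_t^2 .
\]
Since $H^2c_{N+1}^2$ is one of the terms of $U$, all three summands are nonnegative. So \eqref{eq:HB} gives
\begin{equation}\label{eq:W1}
H^2\sum_uZ_u^2=O(W),\qquad H^2\sum_tz_t^2=O(W).
\end{equation}
As $c_{N+1}^2\le q\sum_uZ_u^2$, we also have $U=O(qW)$. Since $K=q^5$, this and Lemma~\ref{lem:ultra}(b) imply
\begin{equation}\label{eq:W2}
K^{-1/4}\sqrt{\log n}\;U=o(W),\qquad\sum_{i\le N}i|c_i|=O(K^{-1/4}U^{1/2})=o(\sqrt W).
\end{equation}
Finally, let $Y=\sum_t|z_t|$, so that $|c_{N+1}|\le Y$. By \eqref{eq:W1} we have $HY=O(\sqrt{KW})$. Since $K\le n^{1/10}$, it follows that
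\begin{equation}\label{eq:W3}
nKY=o(\sqrt W),\qquad nKHY^2=o(W).
\end{equation}

\subsection{Estimating the terms}
We first consider the part of the energy that does not distinguish between two twins.

\begin{lemma}\label{lem:E0}
$E_0=(1+o(1))W$.
\end{lemma}

\begin{proof}
For $i\le N$ and $t\in[K]$,
\[
(f_t+2i)^2+\tfrac14=(H+i)^2+\big(f_t^2-H^2+\tfrac14\big)+2Hi+i\big(4(f_t-H)+3i\big).
\]
Multiply by $c_iz_t$ and sum over $i$ and $t$. The first term on the right gives $\sum_{i\le N}(h_{N+1}+i)^2c_ic_{N+1}$. We check that each of the other three gives $o(W)$.
\begin{itemize}
\item The second term does not depend on $i$, and it is $O(nKH)$ by \eqref{eq:fg}. Since $\sum_{i\le N}c_i=-c_{N+1}$, it gives $O(nKHY^2)$, which is $o(W)$ by \eqref{eq:W3}.
\item The third term gives $2Hc_{N+1}\sum_{i\le N}ic_i$. As $H|c_{N+1}|\le U^{1/2}$, this is $O(K^{-1/4}U)=o(W)$ by \eqref{eq:W2}.
\item The fourth term gives $O\big(nKY\sum_{i\le N}i|c_i|\big)$, which is $o(W)$ by \eqref{eq:W2} and \eqref{eq:W3}.
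\end{itemize}
Therefore, by Lemma~\ref{lem:perturb} and \eqref{eq:W2}, the first two sums in $E_0$ contribute
\[
-2\sum_{i<j\le N+1}(h_j+i)^2c_ic_j+o(W)=U+o(W).
\]
Next, $g_{st}^2+\frac54=G_{st}^2+O(nKH)$ by \eqref{eq:fg}. So, by \eqref{eq:W3}, the third sum in $E_0$ contributes
\[
-2\sum_{s<t}G_{st}^2z_sz_t+o(W)=-H^2\Big(c_{N+1}^2-\sum_uZ_u^2\Big)-B^2\Big(\sum_uZ_u^2-\sum_tz_t^2\Big)+o(W).
\]
The last sum in $E_0$ is $o(W)$ by \eqref{eq:W1}, because $\ell_t\le2n=o(H)$. Adding up these contributions gives $W+o(W)$.
\end{proof}

The next lemma is the reason for arranging the twins in groups.

\begin{lemma}\label{lem:Gamma}
For every $t\in[K]$ we have $\Gamma_t^2=O(t^{4/5}W)$.
\end{lemma}

\begin{proof}
Let $t\in I_u$. By \eqref{eq:fg}, \eqref{eq:W2} and \eqref{eq:W3},
\[
\sum_{i\le N}(f_t+2i)c_i=-f_tc_{N+1}+2\sum_{i\le N}ic_i=-H\sum_{u'}Z_{u'}+o(\sqrt W).
\]
The groups are intervals, listed in increasing order. So \eqref{eq:fg} and \eqref{eq:W3} also give
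\[
\sum_{s>t}g_{ts}z_s+2\sum_{s<t}g_{st}z_s=H\sum_{u'>u}Z_{u'}+2H\sum_{u'<u}Z_{u'}+O\Big(H\sum_{s\in I_u}|z_s|\Big)+o(\sqrt W).
\]
When we add these two equations, the groups with $u'>u$ cancel, leaving
\[
\Gamma_t=H\sum_{u'<u}Z_{u'}+O\Big(H\sum_{s\in I_u}|z_s|\Big)+o(\sqrt W).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:W1}, we obtain $\Gamma_t^2=O((u+|I_u|)W)$. Now apply \eqref{eq:groups}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Since $\sum_t\ell_t^{-2}\le1/(a-1)\le1/4$, we have
\[
2\sum_{s<t}b_sb_t\le\Big(\sum_tb_t\Big)^2\le\frac14\sum_t\ell_t^2b_t^2 ,
\]
and thus $E_1\ge\frac14\sum_t\ell_t^2b_t^2$. Also, $2|b_t\Gamma_t|\le\frac14\ell_t^2b_t^2+4\Gamma_t^2/\ell_t^2$. Substituting these bounds into \eqref{eq:expand}, and using Lemmas~\ref{lem:E0} and~\ref{lem:Gamma} and the inequality $t\le\ell_t$, we get
\[
E_\kappa(c)\ge E_0-4\sum_t\frac{\Gamma_t^2}{\ell_t^2}\ge(1-o(1))W-O\Big(W\sum_t\ell_t^{-6/5}\Big)=\big(1-o(1)-O(a^{-1/5})\big)W .
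\]
If $a_1$ and $n_0$ are large enough, this is nonnegative for every balanced $c$ whenever $n\ge n_0$ and $a_1\le a\le n$. By Fact~\ref{fact:schoenberg}, the lengths in Definition~\ref{def:lengths} are then realised by $n$ points in $\RR^{n-1}$.
\end{proof}

\section{Fixed dimension}\label{sec:fixed}

We deduce Theorem~\ref{thm:fixed} from the following statement.

\begin{proposition}\label{prop:clusters}
For every sufficiently large integer $r$ and every integer $m\ge r$, there are $rm$ points in $\RR^{5r}$ with separated distances and diameter at most $(r^2/2+O(r))m^2$.
\end{proposition}

Let $M$ be a large absolute constant, to be chosen in Lemma~\ref{lem:centres}, and assume that $r$ is large in terms of $M$. In particular, we assume $r\ge64M^2$. Set
\[
R=8rm^2,\qquad\omega=\frac M{m\sqrt r},\qquad\eps=(\omega m)^2=\frac{M^2}r .
\]
The points will be indexed by pairs $(i,x)$, where $i\in[r]$ is the \emph{cluster} and $x\in\{0,\ldots,m-1\}$.

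\subsection{Distances inside clusters}
Fix a prime $p$ with $rm<p\le2rm$. Following Erd\H{o}s and Tur\'an~\cite{erdosturan}, define
\[
s(i,x)=2px+\big((im+x)^2\bmod p\big),
\]
where residues are taken in $\{0,\ldots,p-1\}$. Let $(e_i,e_i',f_i,g_i)_{i\in[r]}$ be an orthonormal basis of $\RR^{4r}$, and put
\[
Q(i,x)=R\Big(\cos\frac{2s(i,x)}R\,e_i+\sin\frac{2s(i,x)}R\,e_i'+\cos(\omega x)\,f_i+\sin(\omega x)\,g_i\Big).
\]
Note that $\|Q(i,x)\|^2=2R^2$, and that vectors from different clusters are orthogonal.

\begin{lemma}\label{lem:inside}
The $r\binom m2$ distances $\|Q(i,x)-Q(i,x')\|$, where $i\in[r]$ and $x>x'$, lie in $(0,12rm^2)$, and any two of them differ by at least $1$.
\end{lemma}

\begin{proof}
For such a triple $(i,x,x')$, let $\delta=x-x'$ and $t=s(i,x)-s(i,x')$. Then $|t-2p\delta|<p$. So $t$ determines $\delta$, which is a nondecreasing function of $t$, and
\[
p\delta<t<2pm\le R/2 .
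\]
Moreover, $t\equiv\delta\big(2(im+x')+\delta\big)\pmod p$. As $p$ is odd and $0<\delta<p$, the value of $t$ determines $im+x'$ modulo $p$. Since $p>rm$, it determines $i$ and $x'$. Thus different triples give different integers $t$.

The distance in question equals $\sqrt{\rho(t)^2+\lambda(\delta)^2}$, where
\[
\rho(t)=2R\sin(t/R),\qquad\lambda(\delta)=2R\sin(\omega\delta/2).
\]
On $[0,R/2]$ we have $3/2\le\rho'\le2$. The function $\lambda$ is increasing on $[0,m]$, and
\[
\lambda(\delta)\le R\omega\delta=8M\sqrt r\,m\delta\le rm\delta<t\le\rho(t).
\]
Hence the distance is positive and at most $\sqrt2\rho(t)\le\sqrt2R<12rm^2$.

Now take two triples, with parameters $t_1<t_2$ and $\delta_1\le\delta_2$. The function $y\mapsto\sqrt{y^2+\lambda(\delta_1)^2}$ has derivative at least $1/\sqrt2$ for $y\ge\lambda(\delta_1)$. So the second distance exceeds the first by at least
\[
\sqrt{\rho(t_2)^2+\lambda(\delta_1)^2}-\sqrt{\rho(t_1)^2+\lambda(\delta_1)^2}\ge\frac{\rho(t_2)-\rho(t_1)}{\sqrt2}\ge\frac3{2\sqrt2}>1.\qedhere
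\]
\end{proof}

\subsection{Placing the centres}
Let $h_1=32r$, and let $h_j=32r+1+\binom{j-1}2$ for $2\le j\le r$. This is a $32r$-staircase, and the numbers $h_j+i$ with $1\le i<j\le r$ are distinct integers between $32r$ and $\binom r2+32r+1$. Define
\[
D_{ij}=m^2(h_j+i)\quad(i<j),\qquad
\gamma_i=-\frac1{R\omega}\Big(m\sum_{j>i}D_{ij}\,g_j+(1-\eps)\sum_{j<i}D_{ji}\,g_j\Big).
\]
The vector $\gamma_i$ is the displacement of the $i$-th centre from the axes of the other clusters. The next lemma says that there is room for these displacements.

\begin{lemma}\label{lem:centres}
If $M$ is a sufficiently large absolute constant, then there are $o_1,\ldots,o_r\in\RR^r$ such that
\[
\|o_i-o_j\|^2=D_{ij}^2-\|\gamma_i-\gamma_j\|^2-4R^2\qquad\text{for all }i<j .
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the kernel on $[r]$ given by the right-hand side. Let $c\in\RR^r$ be balanced, and write $U=U(c)$. By Lemma~\ref{lem:perturb} (with $A=32r$ and $k=r$ large) and Fact~\ref{fact:schoenberg},
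\[
E_\kappa(c)\ge\frac12m^4U-2\Big\|\sum_ic_i\gamma_i\Big\|^2-4R^2\sum_ic_i^2 .
\]
Since every $h_i$ is at least $32r$, we have $4R^2\sum_ic_i^2=256r^2m^4\sum_ic_i^2\le m^4U/4$.

The coefficient of $g_j$ in $\sum_ic_i\gamma_i$ is $-m^2T_j/(R\omega)$, where
\[
T_j=m\sum_{i<j}(h_j+i)c_i+(1-\eps)\sum_{i>j}(h_i+j)c_i .
\]
By Lemma~\ref{lem:ultra}(b), the first sum is $h_jS_{j-1}+O(\sqrt U)$. The second sum has absolute value at most $2\sum_ih_i|c_i|\le2\sqrt{rU}\le2m\sqrt U$. Hence $T_j=m\big(h_jS_{j-1}+O(\sqrt U)\big)$. For $2\le j\le r$ we have $h_j/(j-1)=O(r)$, so $h_j^2=O\big(r(h_j^2-h_{j-1}^2)\big)$ by \eqref{eq:growth}. Therefore $\sum_jh_j^2S_{j-1}^2=O(rU)$, and $\sum_jT_j^2=O(m^2rU)$. As $R^2\omega^2=64M^2rm^2$, we conclude that
\[
\Big\|\sum_ic_i\gamma_i\Big\|^2=O\big(m^4U/M^2\big),
\]
where the implied constant does not depend on $M$. For large $M$ this is at most $m^4U/8$. Then $E_\kappa(c)\ge0$, and Fact~\ref{fact:schoenberg} applies.
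\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:clusters}}]
In $\RR^{5r}=\RR^r\oplus\RR^{4r}$, consider the points
\[
P(i,x)=o_i+\gamma_i+Q(i,x).
\]
The distances inside clusters are those in Lemma~\ref{lem:inside}. To compute the others, let $\psi(x)=\sin(\omega x)/\omega$. The vector $\gamma_i$ is orthogonal to $Q(i,x)$, and for $i<j$ we have
\[
\langle\gamma_j,Q(i,x)\rangle=-(1-\eps)D_{ij}\psi(x),\qquad\langle\gamma_i,Q(j,y)\rangle=-mD_{ij}\psi(y).
\]
So Lemma~\ref{lem:centres} gives
\[
\|P(i,x)-P(j,y)\|^2=D_{ij}^2+2D_{ij}\,\xi(x,y),\qquad\text{where }\xi(x,y)=(1-\eps)\psi(x)+m\psi(y).
\]

On $[0,m]$ we have $1-\eps\le\psi'\le1$, and $\psi(0)=0$. It follows that $0\le\xi(x,y)\le m^2-1$, and that
\[
\xi(x+1,y)-\xi(x,y)\ge(1-\eps)^2,\qquad\xi(0,y+1)-\xi(m-1,y)\ge(1-\eps)m-(1-\eps)(m-1)=1-\eps .
\]
Thus any two of the $m^2$ values of $\xi$ differ by at least $(1-\eps)^2$. On $[0,m^2]$, the function $\xi\mapsto\sqrt{D_{ij}^2+2D_{ij}\xi}$ is at most $D_{ij}+\xi$, so its derivative is at least $D_{ij}/(D_{ij}+m^2)\ge1-1/r$. Hence the distances between clusters $i$ and $j$ lie in $[D_{ij},D_{ij}+m^2-1]$, and any two of them differ by at least
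\[
\eta=(1-\eps)^2(1-1/r)=1-O(1/r).
\]

The numbers $D_{ij}$ are distinct multiples of $m^2$, so these intervals are at distance at least $1$ from each other. They all lie above $32rm^2$, while the distances inside clusters are below $12rm^2$. So any two distances in the whole set differ by at least $\eta$, and the diameter is at most $\big(\binom r2+32r+2\big)m^2$. Scaling by $1/\eta$ gives the required set.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:fixed}}]
Since $\Delta_d(n)\le\Delta_1(n)=O(n^2)$, by increasing $C$ we may assume that $d$ is large. Let $r=\lfloor d/5\rfloor$ and $m=\lceil n/r\rceil$. As $n\ge d^2\ge r^2$, we have $m\ge r$ and $n\le rm\le(1+1/r)n$. Any $n$ of the points given by Proposition~\ref{prop:clusters} have separated distances and lie in $\RR^{5r}\subseteq\RR^d$. Their diameter is at most
\[
\big(1/2+O(1/r)\big)(rm)^2=\big(1/2+O(1/d)\big)n^2.\qedhere
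\]
\end{proof}

\end{document}
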